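\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bb}{\operatorname{Bb}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Hitting probabilities for lattice trees and animals]{Hitting probabilities and recurrent sets for critical lattice trees and lattice animals}
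\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, the probability that a critical lattice tree or lattice animal in high dimension hits an arbitrary subset of $\Z^d$. It is given by a series of Riesz capacities of index $d-4$, as for critical branching random walk. We deduce that the one-arm exponent equals two, and we prove a Wiener test for the incipient infinite tree and animal. The results hold for the sufficiently spread-out models in every dimension $d>8$, and for the nearest-neighbour models in high enough dimension. The proof combines a second moment estimate with a grafting argument, and its only inputs are bounds on the two-point function.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the sets that are hit by a critical branched polymer on $\Z^d$, above the upper critical dimension $8$.
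For critical branching random walk, hitting probabilities are governed by the Riesz capacity of index $d-4$, see~\cite{Zhu1,Zhu2,ASS1}. The same statement for high-dimensional percolation was conjectured in~\cite{ASS2} and recently proved by Schapira~\cite{Sch}. Lattice trees and lattice animals are expected to belong to the same universality class. Super-Brownian limits are known for trees~\cite{DS,Hol}, but they do not decide whether a thin set is hit. To our knowledge, the only extended target treated so far is the complement of a ball, for spread-out trees, by Holmes and Perkins~\cite{HP}. Extending the results on trees to animals and to the nearest-neighbour lattice is put forward as a problem in~\cite[Section~1.4]{FH}. Here we solve the hitting problem, up to constants, for all targets and for both models.

\subsection{Statement of the results}
We write $|x|$ for the supremum norm, $\br x=\max(|x|,1)$, and $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$. The edges of $\Z^d$ are either the nearest-neighbour ones, in which case we set $L=1$, or all pairs $\{x,y\}$ with $0<|x-y|\le L$, which is the \emph{spread-out} case.

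\begin{definition}
A \emph{lattice animal} is a finite connected subgraph of $\Z^d$, possibly a single vertex. A \emph{lattice tree} is an animal without cycles. We fix one of the two classes and call its elements \emph{polymers}.
\end{definition}

Let $|A|$ be the number of edges of a polymer $A$. The notations $x\in A$ and $A\cap K$ refer to its vertices. Let $\bW_z$ be the measure giving weight $z^{|A|}$ to each polymer, and set
\[
G_z(x,y)=\bW_z(x,y\in A),\qquad \chi(z)=\sum_xG_z(0,x).
\]
Let $z_c\in(0,1]$ be the radius of convergence of $\chi$. We drop the subscript $z$ when $z=z_c$.

\begin{assumption}[Mean-field two-point function]\label{ass}
One has $d>8$, and for all $x\in\Z^d$ and $z=z_ce^{-\eta}$ with $0<\eta\le1$,
\begin{equation}\label{eq:ass}
c\br x^{2-d}\le G(0,x)\le C\br x^{2-d},\qquad \chi(z)\le C\eta^{-1/2}.
\end{equation}
If $d=9$, we require in addition that
\begin{equation}\label{eq:four}
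\sum_x|x|^4G_z(0,x)\le C\eta^{-3/2}.
\end{equation}
\end{assumption}

\begin{remark}\label{rem:known}
Assumption~\ref{ass} is known, for trees and for animals, in the two following cases. All our results are therefore unconditional there.

$(i)$ \emph{Spread-out models with $d>8$ and $L\ge L_0(d)$.} The bound on $\chi$ is proved in~\cite{HS}. In~\cite{HHS} it is shown that $G(0,x)$ is asymptotic to a positive multiple of $\|x\|_2^{2-d}$. The first two theorems of~\cite{LS} give $G_z(0,x)\le C\br x^{2-d}\exp(-c\eta^{1/4}|x|)$ for small $\eta$, which implies~\eqref{eq:four} by summation and monotonicity in $z$.

$(ii)$ \emph{Nearest-neighbour models with $d$ sufficiently large.} The bound on $\chi$ is again in~\cite{HS}, and the same asymptotic formula for $G$ is proved in~\cite{Hara}.
\end{remark}

The \emph{critical polymer} rooted at $x$ has law $\bP_x=\bW(\,\cdot\mid x\in A)$. Set $s=d-4$ and $k(x)=\br x^{-s}$. For a measure $\nu$ on $\Z^d$ with total mass $\|\nu\|$, and a finite set $K$, define
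\[
I(\nu)=\sum_{a,b}\nu(a)\nu(b)k(a-b),\qquad \Cp(K)=\max\Big\{\frac{\|\nu\|^2}{I(\nu)}:\ \nu\ne0\text{ carried by }K\Big\},
\]
with $\Cp(\emptyset)=0$. Finally, for any $K\subset\Z^d$ and $n\ge0$, let $K_n=\{a\in K:2^n\le|a|<2^{n+1}\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there exist $c,C>0$ such that for every $K\subset\Z^d\setminus\{0\}$,
\[
c\sum_{n\ge0}\frac{\Cp(K_n)}{2^{n(d-2)}}\;\le\;\bP_0(A\cap K\ne\emptyset)\;\le\;C\sum_{n\ge0}\frac{\Cp(K_n)}{2^{n(d-2)}}.
\]
\end{theorem}

Capacity is monotone and subadditive. Hence, for finite $K$ and $x\notin K$ with $\dist(x,K)\ge\operatorname{diam}K$, the theorem reads
\[
\bP_x(A\cap K\neq\emptyset)\asymp\Cp(K)\dist(x,K)^{2-d}.
\]
This is the estimate that holds for critical branching random walk and for critical percolation, so that these models hit distant sets with comparable probabilities.

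We next turn to recurrence. Let $\bP_{x,y}=\bW(\,\cdot\mid x,y\in A)$. We call \emph{incipient infinite polymer} any weak limit point $\bP_\infty$ of $\bP_{x,0}$ as $|x|\to\infty$, for the product topology on sets of edges. Limit points exist by compactness, and we neither prove nor use their uniqueness.

\begin{theorem}\label{thm:wiener}
Under Assumption~\ref{ass}, for any incipient infinite polymer and any $K\subset\Z^d$,
\[
\bP_\infty(A\cap K\text{ is infinite})=\begin{cases}1&\text{if }\sum_n2^{-n(d-4)}\Cp(K_n)=\infty,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor}
Suppose that Assumption~\ref{ass} holds.

$(i)$ One has $\bP_0(A\not\subset B(0,r))\asymp r^{-2}$ for $r\ge1$.

$(ii)$ Project the incipient infinite polymer on its first $m$ coordinates. Almost surely, infinitely many vertices are sent to the origin if $m\le4$, and finitely many if $m\ge5$.
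\end{corollary}

For spread-out trees, $(i)$ is known with an exact constant~\cite{HP}. It appears to be new for animals and for nearest-neighbour trees, and is the counterpart of the theorem of Kozma and Nachmias for percolation~\cite{KN}. Part $(ii)$ is a self-avoiding version of the recurrence dichotomy for the infinite snake~\cite{BC}.

\subsection{Some comments and open questions}
\emph{On the method.}
The lower bound in Theorem~\ref{thm:main} is a second moment computation. The difficulty is the upper bound, since polymers have no underlying product measure, no exploration with independent steps, and no known FKG inequality. We introduce a ghost field, as in~\cite{AB}, whose total mass is of the order of the capacity of the target. Polymers that meet the field are handled by a first moment. The others are rare, because one can graft on them, at many places, a branch that does meet the field. An induction over dyadic cubes then concludes.

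Bounding a one-arm probability by the cost of a perturbation plus a perturbed connection probability is an idea from percolation, see~\cite{EGPS}. The dyadic description of capacity comes from~\cite{Lyons,PP}. A dyadic induction is also used for the Gaussian free field in~\cite{GFF}, and capacity criteria for other random sets are given in~\cite{Crit}. We use no result from these last two papers.

\emph{Open questions.}
Our estimates hold only up to constants. It is natural to expect that $|x|^{d-2}\bP_x(A\cap K\neq\emptyset)$ converges as $x\to\infty$ in a fixed direction, as it does for percolation~\cite{ASS2}. We also expect that~\eqref{eq:four} follows from~\eqref{eq:ass} when $d=9$, but our proof of this implication needs $d\ge10$.

\subsubsection*{Outline of the paper}
Section~\ref{sec:est} contains diagrammatic bounds and an estimate on the time needed to cross a shell. Section~\ref{sec:field} shows that a field spread over many scales makes the two-point function small. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hit}, and Theorem~\ref{thm:wiener} and Corollary~\ref{cor} in Section~\ref{sec:rec}. Appendix~\ref{app} derives~\eqref{eq:four} when $d\ge10$.

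\subsubsection*{Notation}
Assumption~\ref{ass} is in force throughout. Constants depend only on the model unless stated otherwise, and unnumbered ones may vary between occurrences. Paths are self-avoiding and may consist of one vertex. A \emph{field} is a function $h:\Z^d\to[0,\infty]$. We write $h(A)=\sum_{v\in A}h(v)$, $\bW[f;E]=\sum_{A\in E}z_c^{|A|}f(A)$, and
\[
G^h(x,y)=\bW[e^{-h(A)};x,y\in A],\qquad u_K(x)=\bW(x\in A,\ A\cap K\ne\emptyset).
\]
We also set $S(y,r)=B(y,4r)\setminus B(y,2r)$.

\section{Two-point function estimates}\label{sec:est}

\subsection{Disjoint paths and ribs}
We identify a family $\cF$ of paths with the event that $A$ contains one of its members. The event $\cF_1\circ\dots\circ\cF_n$ means that $A$ contains pairwise edge-disjoint members of these families. The next inequality is classical, see~\cite{HS}.

\begin{lemma}\label{lem:bk}
For any field $h$ and any $z\le z_c$,
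\[
\bW_z[e^{-h(A)};\cF_1\circ\dots\circ\cF_n]\le\bW_z[e^{-h(A)};\cF_1]\prod_{i=2}^n\bW_z(\cF_i).
\]
\end{lemma}

\begin{proof}
Start from $n$ edge-disjoint paths realizing the event, and add the other edges of $A$ one by one, each to a piece that it touches. This yields edge-disjoint polymers $A_i\in\cF_i$ with union $A$. The map $A\mapsto(A_i)$ is injective, the weights multiply, and $h(A)\ge h(A_1)$.
\end{proof}

Fix a total order on a family $\cF$, and let $\sigma(A)$ be its first member contained in $A$. The \emph{ribs} of $A$ are the connected components left after deleting the edges of $\sigma(A)$.

\begin{lemma}\label{lem:rib}
For $\sigma\in\cF$, $z\le z_c$ and any function $f\ge0$ on polymers,
\[
\bW_z\Big[\sum_{R\text{ rib}}f(R);\ \sigma(A)=\sigma\Big]\le\bW_z(\sigma(A)=\sigma)\sum_{v\in\sigma}\bW_z[f(A);v\in A].
\]
\end{lemma}

\begin{proof}
Each rib $R$ contains a vertex of $\sigma$. The union $A^-$ of $\sigma$ and of the other ribs is a polymer with $\sigma(A^-)=\sigma$. The map $(A,R)\mapsto(A^-,R)$ is injective, and $|A|=|A^-|+|R|$.
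\end{proof}

We use freely that $\br\cdot^{\alpha-d}*\br\cdot^{\alpha'-d}\le C\br\cdot^{\alpha+\alpha'-d}$ when $\alpha,\alpha'>0$ and $\alpha+\alpha'<d$. By~\eqref{eq:ass}, one also has $G(x,p)G(p,y)\le CG(x,y)(G(x,p)+G(p,y))$. Together with Lemma~\ref{lem:bk}, this gives
\begin{equation}\label{eq:three}
\bW(x,y,a\in A)\le\sum_pG(x,p)G(p,y)G(p,a)\le CG(x,y)\big[k(a-x)+k(a-y)\big].
\end{equation}
When $x,y\in A$, let $\Bb(A)$ be the set of vertices lying on some path of $A$ from $x$ to $y$. A vertex $a\in A$ is attached to a path through $w$ either before or after $w$. Hence, in the same way,
\begin{equation}\label{eq:bb}
\bW(w\in\Bb(A),\,a\in A)\le CG(x,w)G(w,y)\big[k(a-x)+k(a-w)+k(a-y)\big].
\end{equation}
Summing the diagram in~\eqref{eq:three} over one of its endpoints gives
\begin{equation}\label{eq:sum}
\sum_b\bW_z(x,y,b\in A)\le C\chi(z)k(x-y).
\end{equation}
Since $|A|$ is at most a constant times the number of vertices of $A$, this bounds the derivative of $G_z$ in $\eta$, where $z=z_ce^{-\eta}$. Integrating, as in~\cite{LS}, we get
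\begin{equation}\label{eq:diff}
G(x,y)-G_z(x,y)\le C\eta^{1/2}k(x-y),\qquad 0<\eta\le1.
\end{equation}

\subsection{Crossing a shell}
The following result allows us to use~\eqref{eq:four} in all dimensions $d>8$. It is proved in Appendix~\ref{app}, using only Lemmas~\ref{lem:bk}, \ref{lem:rib}, \ref{lem:graft} and the bounds above.

\begin{proposition}\label{prop:four}
If $d\ge10$, then~\eqref{eq:ass} implies~\eqref{eq:four}.
\end{proposition}

Let $G^{\le n}(a,b)$ be the $\bW$-measure of the polymers containing a path from $a$ to $b$ with at most $n$ edges.

\begin{lemma}\label{lem:mom}
For all $n\ge1$, one has $\sum_b|b|^4G^{\le n}(0,b)\le Cn^3$.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of paths defining $G^{\le n}(0,b)$, and let $z=z_ce^{-\eta}$. On $\cF$, one has $1-e^{-\eta|A|}\le n\eta+\sum_{R\text{ rib}}(1-e^{-\eta|R|})$. Lemma~\ref{lem:rib}, and~\eqref{eq:diff} with $x=y$, give
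\[
\bW(\cF)-\bW_z(\cF)\le\big(n\eta+C(n+1)\eta^{1/2}\big)\bW(\cF).
\]
Taking $\eta=c/n^2$ with $c$ small, we obtain $G^{\le n}(0,b)\le2G_z(0,b)$, and we conclude with~\eqref{eq:four}.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $r\ge2L$, $|x-y|\ge8r$, $S=S(y,r)$, $F\subset\Z^d$ and $\bar u=\max_Su_F$. Let $\cF$ be the family of paths from $x$ to $F$ that visit $B(y,2r)$, and $\cF_\eps$ the subfamily of those with at most $\eps r^2$ vertices in $S$. For all $\eps>0$ and all fields $h$,
\begin{align}
\bW(\cF_\eps)&\le C\eps\, r^{d-2}\,\bar u\,|x-y|^{2-d},\label{eq:fast}\\
\bW[e^{-h(A)};\cF]&\le Cr^{d-2}\,\bar u\,\Big(\eps|x-y|^{2-d}+\eps^{-1}\max_{w\in S}G^h(x,w)\Big).\label{eq:SL}
\end{align}
\end{lemma}

\begin{proof}
We start with a discrete Garsia--Rodemich--Rumsey inequality~\cite{GRR}. For any points $\sigma_0,\dots,\sigma_m$,
\begin{equation}\label{eq:grr}
|\sigma_m-\sigma_0|^4\le Cm^{1/2}\Sigma,\qquad\text{where }\ \Sigma=\sum_{i<j}\frac{|\sigma_j-\sigma_i|^4}{(j-i)^{5/2}}.
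\end{equation}
Indeed, let $J'\subset J$ be intervals of indices with $|J'|\ge|J|/2$. By Jensen's inequality, the averages of $\sigma$ over $J$ and $J'$ differ by at most $(4|J|^{1/2}\Sigma)^{1/4}$. Halving $\{0,\dots,m\}$ repeatedly towards each endpoint, and summing, gives~\eqref{eq:grr}.

Set $n=\eps r^2$. A path in $\cF_\eps$ has a subpath $(\sigma_0,\dots,\sigma_m)$ inside $S$ with $m\le n$ and $|\sigma_m-\sigma_0|\ge2r-2L\ge r$. Apply~\eqref{eq:grr} to it, and sort the pairs $i<j$ according to the power of two $N$ such that $N/2<j-i\le N$. Cutting the path at $a=\sigma_i$ and $b=\sigma_j$, Lemma~\ref{lem:bk} yields
\[
\bW(\cF_\eps)\le\frac{Cn^{1/2}}{r^4}\sum_{N<2n}N^{-5/2}\sum_{a,b\in S}G(x,a)\,|a-b|^4G^{\le N}(a,b)\,u_F(b).
\]
By Lemma~\ref{lem:mom}, the inner sum is at most $Cr^d|x-y|^{2-d}N^3\bar u$. This proves~\eqref{eq:fast}.

A path in $\cF\setminus\cF_\eps$ can be cut at more than $n$ vertices $w\in S$. By Lemma~\ref{lem:bk}, such paths contribute at most $n^{-1}\sum_{w\in S}G^h(x,w)\bar u$, and~\eqref{eq:SL} follows.
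\end{proof}

\section{The two-point function in a field}\label{sec:field}
If a nonzero measure $\nu$ satisfies $I(\nu)\le\|\nu\|$, then for any ball of radius $r\ge1$,
\begin{equation}\label{eq:mass}
\nu(B(y,r))^2\le(2r)^sI(\nu)\le(2r)^s\|\nu\|.
\end{equation}
Note also that any nonempty finite set $K$ carries a measure with $I(\nu)=\|\nu\|=\Cp(K)$, obtained by rescaling a maximizer. We call it an \emph{equilibrium measure} of $K$.

\begin{definition}\label{def:strength}
A field $h$ has \emph{strength $H$ around $y$, seen from $x$}, if there are distinct powers of two $r$ with $1\le r\le|x-y|/8$, and for each of them a measure $\nu_r\le h$ carried by $B(y,r)$, such that
\[
I(\nu_r)\le\|\nu_r\|\qquad\text{and}\qquad\sum_rr^{-s}\|\nu_r\|\ge H.
\]
\end{definition}

The supports of the $\nu_r$ may overlap. The main result of this section is the following.

\begin{proposition}\label{prop:kill}
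For every $\delta>0$ there exists $H$ such that $G^h(x,y)\le\delta G(x,y)$ whenever $h$ has strength $H$ around $y$, seen from $x$.
\end{proposition}

\subsection{Grafts}
Let $t\ge1$ be an integer. A \emph{graft of length $t$} is a quadruple $(A,w,e,R)$, where $e$ is one of the $2d$ unit coordinate vectors and $A,R$ are polymers, such that:
\begin{itemize}
\item $w\in A$ and $w+te\in R$;
\item $A$ and $R$ have no common vertex;
\item at most $t^{d+1}$ vertices of $R$ are within distance $2t$ of $A$.
\end{itemize}
We call $w$ its \emph{root}. The indicator that one of the last two conditions fails is at most
\begin{equation}\label{eq:psi}
\sum_{a\in A,\,a'\in R}\psi(a-a'),\qquad\text{where }\ \psi(v)=\ind_{\{v=0\}}+t^{-d-1}\ind_{\{|v|\le2t\}}.
\end{equation}

On the nearest-neighbour segment from $w$ to $w+te$, let $q$ be the first vertex in $R$, and $p$ the last vertex before $q$ in $A$. Let $\pi$ be the segment from $p$ to $q$. The \emph{result} of the graft is $A^*=A\cup\pi\cup R$. It is a polymer, in both models, and $z^{|A^*|}\ge z^tz^{|A|}z^{|R|}$ for $z\le1$.

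\begin{lemma}\label{lem:graft}
Consider a collection of grafts of length $t$ with the same result $A^*$. Suppose that there are $x,g\in A^*$ such that $x\in A$ and $g\notin A$ for each of them. Suppose also that the root of each belongs to the set $A\cup\pi$ of every other. Then the collection has at most $4d\,t^{d+3}$ elements.
\end{lemma}

\begin{proof}
For each graft, the edge $\{p,p+e\}$ is a bridge of $A^*$, and $A$ is the component of $x$ after its removal. Fix a path of $A^*$ from $x$ to $g$. It crosses all these bridges. Give the index $0$ to a graft whose bridge is crossed first.

For any graft of the collection, the vertex $p+e$ then lies in $\pi_0\cup R_0$. It is within distance $t$ of $w\in A_0\cup\pi_0$, hence within distance $2t$ of $A_0$. This leaves at most $t^{d+1}+t$ choices for $p+e$. There are then $2d$ choices for $e$, and at most $t$ for each of $w$ and $q$. These data determine $A$ and $R$.
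\end{proof}

\subsection{Proof of Proposition~\ref{prop:kill}}
Let $\eps>0$ be small, and let $t=\lceil\eps^{-2}\rceil\ge2L$. Set $\theta_r=r^{-s}\|\nu_r\|$. We discard the scales for which $\|\nu_r\|<t^{3s}$, so that the remaining ones satisfy $\Theta:=\sum_r\theta_r\ge H-2t^{3s}$. By~\eqref{eq:mass}, they also satisfy
\begin{equation}\label{eq:keep}
\|\nu_r\|\le(2r)^s,\qquad r\ge t^3/2\ge2t,\qquad\nu_r(B(y,t))\le Ct^{-1}\|\nu_r\|.
\end{equation}
Let $e_1$ be the first coordinate vector and $w'=w+te_1$. For $A\ni x,y$, define
\[
X_r(A)=\sum_{w\in\Bb(A)\cap S(y,r)}\ \sum_{R:\,(A,w,e_1,R)\text{ graft}}z_c^{|R|}\big(1-e^{-\nu_r(R)}\big),\qquad X=\sum_rX_r,
\]
where grafts have length $t$. We show that $X$ is typically large, and that it cannot be so on polymers that avoid the field.

\smallskip
\noindent\emph{Second moment for the grafted branch.}
Let $w\in S(y,r)$. All points of $B(y,r)$ are at distance of order $r$ from $w'$, so that
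\[
\bW[\nu_r(R);w'\in R]\ge cr^{2-d}\|\nu_r\|.
\]
By~\eqref{eq:three} and~\eqref{eq:keep},
\[
\bW[\nu_r(R)^2;w'\in R]\le Cr^{2-d}\big(r^{-s}\|\nu_r\|^2+I(\nu_r)\big)\le Cr^{2-d}\|\nu_r\|.
\]
One has $1-e^{-N}\ge\lambda N-\lambda^2N^2/2$ for all $N\ge0$ and $\lambda\in[0,1]$. Choosing $\lambda$ small gives
\begin{equation}\label{eq:branch}
\bW[1-e^{-\nu_r(R)};w'\in R]\ge c_1r^{-2}\theta_r.
\end{equation}

\smallskip
\noindent\emph{Lower bound on $X$.}
By~\eqref{eq:psi} and~\eqref{eq:branch}, one has $X_r\ge c_1r^{-2}\theta_r\,\#(\Bb(A)\cap S(y,r))-Y_r$, where
\[
Y_r=\sum_{w\in\Bb(A)\cap S(y,r)}\sum_b\nu_r(b)\sum_{a\in A}\sum_{a'}\psi(a-a')\,\bW(w',b,a'\in R).
\]
We apply~\eqref{eq:bb} to $A$ and~\eqref{eq:three} to $R$. Since $G(x,w)\le CG(x,y)$ on $S(y,r)$, we get
\[
\bE_{x,y}[Y_r]\le Cr^{2-d}\sum_{w\in S(y,r)}G(w,y)\sum_b\nu_r(b)\sum_{\substack{v\in\{x,w,y\}\\v'\in\{w',b\}}}(k*\psi*k)(v-v').
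\]
Now $(k*\psi*k)(v)\le C\br v^{8-d}+C/t$. As $d\ge9$, this is at most $C/t$ when $|v|\ge t$. All six pairs $(v,v')$ are at distance at least $t$, except $(y,b)$ when $b\in B(y,t)$, and these $b$ are controlled by~\eqref{eq:keep}. Therefore $\bE_{x,y}[Y_r]\le C\theta_r/t$.

On the other hand,~\eqref{eq:fast} with $F=\{y\}$ gives
\[
\bP_{x,y}\big(\#(\Bb(A)\cap S(y,r))\le\eps r^2\big)\le C\eps.
\]
By Markov's inequality and the choice of $t$, it follows that $\bP_{x,y}(X_r<c_1\eps\theta_r/2)\le C\eps$. We apply Markov's inequality once more, to the sum of the $\theta_r$ over the scales where this event occurs. When $\Theta>0$, this yields
\begin{equation}\label{eq:Xlarge}
\bP_{x,y}(X<c_1\eps\Theta/4)\le C\eps.
\end{equation}

\smallskip
\noindent\emph{Upper bound on $X$.}
Let $\Gamma\subset\Z^d$ contain each $v$ independently with probability $1-e^{-h(v)}$. For vertex-disjoint $A$ and $R$, the probability that $\Gamma$ misses $A$ and meets $R$ is at least $e^{-h(A)}(1-e^{-\nu_r(R)})$.

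Fix $\Gamma$, and consider all the grafts appearing in $X$ such that $\Gamma$ misses $A$ and meets $R$. The shells are disjoint, so a graft determines its scale $r$. Those with a given result $A^*$ satisfy the assumptions of Lemma~\ref{lem:graft}, with $g$ any point of $\Gamma\cap A^*$. Indeed, each root lies on a path of $A^*$ from $x$ to $y$, and such a path cannot cross a bridge that leaves $x$ and $y$ on the same side. Summing over $A^*\ni x,y$ and averaging over $\Gamma$, we obtain
\begin{equation}\label{eq:Xsmall}
\bE_{x,y}[e^{-h(A)}X]\le4d\,t^{d+3}z_c^{-t}.
\end{equation}

Combining~\eqref{eq:Xlarge} and~\eqref{eq:Xsmall} gives
\[
\frac{G^h(x,y)}{G(x,y)}\le C\eps+\frac{16d\,t^{d+3}z_c^{-t}}{c_1\eps\Theta}.
\]
It remains to take $\eps$ small, and then $H$ large.\qed

\section{Hitting probabilities}\label{sec:hit}
We now prove Theorem~\ref{thm:main}. Note that $\bP_0(A\cap K\ne\emptyset)=u_K(0)/G(0,0)$.

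\subsection{Lower bound}
Let $\theta_n=2^{-ns}\Cp(K_n)$, so that $\theta_n\le C$ and the series in the theorem equals $\sum_n4^{-n}\theta_n$. Choose a parity class of indices carrying at least half of this sum. Let $\cN$ consist of the indices of this class up to the first one, included, at which the partial sum of the $\theta_n$ over the class reaches $1$. If this never happens, let $\cN$ be the whole class. Then
\[
\sum_{n\in\cN}\theta_n\le C\qquad\text{and}\qquad\sum_{n\in\cN}4^{-n}\theta_n\ge c\sum_{n\ge0}4^{-n}\theta_n.
\]
For the second bound, note that if $\cN$ stops at $n_0$, then its left-hand side is at least $4^{-n_0}$, while the omitted terms of the class add up to at most $C4^{-n_0}$.

Let $\nu=\sum_{n\in\cN}\nu_n$, where $\nu_n$ is an equilibrium measure of $K_n$, or zero if $K_n$ is empty. Then $\bE_0[\nu(A)]\ge c\sum_{n\in\cN}4^{-n}\theta_n$. If $a\in K_m$ and $b\in K_n$ with $m<n$ in $\cN$, then $k(a-b)\le2^{-ms}$. Thus~\eqref{eq:three} gives
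\[
\bE_0[\nu(A)^2]\le C\sum_{n\in\cN}2^{n(2-d)}\Big(I(\nu_n)+\|\nu_n\|\sum_{m\in\cN}\theta_m\Big)\le C\sum_{n\in\cN}4^{-n}\theta_n.
\]
The Cauchy--Schwarz inequality gives the lower bound.

\subsection{Dyadic capacity}
A \emph{cube} is a set $P=(\ell v+[0,\ell)^d)\cap\Z^d$, where $v\in\Z^d$ and $\ell=\ell(P)\ge1$ is a power of two. Its \emph{children} are its $2^d$ subcubes of side $\ell/2$. For a measure $\mu$ on a cube $Q$, set
\[
E_Q(\mu)=\sum_{P\subseteq Q}\ell(P)^{-s}\mu(P)^2.
\]
Two points at distance less than $2^j$ lie in equal or adjacent cubes of side $2^j$. Using $2\mu(P)\mu(P')\le\mu(P)^2+\mu(P')^2$, we deduce the standard bound
\begin{equation}\label{eq:IE}
I(\mu)\le CE_Q(\mu).
\end{equation}

Fix a nonempty set $K\subset Q$. Define $\gamma(P)=0$ if $P$ misses $K$, $\gamma(\{a\})=1$ for $a\in K$, and otherwise
\begin{equation}\label{eq:gamma}
\frac1{\gamma(P)}=\ell(P)^{-s}+\Big(\sum_{P'\text{ child of }P}\gamma(P')\Big)^{-1}.
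\end{equation}
Note that $\gamma(P)$ depends only on $P$ and $K\cap P$, and that $\gamma(P)\ge1/2$ if $P$ meets $K$.

Let $\mu$ be the measure on $K$ of total mass $\gamma(Q)$ that splits the mass of each cube among its children in proportion to $\gamma$. For cubes meeting $K$, set
\[
v(P)=\mu(P)/\gamma(P),\qquad\theta(P)=\ell(P)^{-s}\mu(P).
\]
By~\eqref{eq:gamma}, for any child $P'$ of $P$ meeting $K$ and any $a\in K$,
\begin{equation}\label{eq:volt}
v(Q)=1,\qquad v(P')=v(P)-\theta(P),\qquad v(\{a\})=\theta(\{a\}).
\end{equation}
Hence $\sum_{P:\,a\in P\subseteq Q}\theta(P)=1$ for all $a\in K$, and $E_Q(\mu)=\|\mu\|=\gamma(Q)$. With~\eqref{eq:IE}, this shows that
\begin{equation}\label{eq:gcap}
\gamma(Q)\le C\Cp(K).
\end{equation}

\subsection{Upper bound}
For $K\subset Q$, define
\[
\beta(K,Q)=\sup\big\{u_K(x)\dist(x,Q)^{d-2}:\ \dist(x,Q)\ge\ell(Q)\big\}.
\]
By a union bound, $\beta(K,Q)\le C\,\#K$.

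\begin{proposition}\label{prop:upper}
There exists $C_*$ such that $\beta(K,Q)\le C_*\gamma(Q)$ for every cube $Q$ and every nonempty $K\subset Q$.
\end{proposition}

The upper bound in Theorem~\ref{thm:main} follows. Indeed, each $K_n$ is covered by a bounded number of cubes of side $\max(1,2^{n-1})$ at distance at least $2^n$ from the origin. One applies the proposition, \eqref{eq:gcap} and a union bound.

The proof of Proposition~\ref{prop:upper} rests on two lemmas.

\begin{lemma}\label{lem:gain}
For every $\delta>0$ there exists $H$ with the following property. Let $P\subset Q$ be cubes with $2L\le\ell(P)\le\ell(Q)/8$, let $K\subset P$, and let $\dist(x,Q)\ge\ell(Q)$. Suppose that $h$ has strength $H$, seen from $x$, around every $w$ with $\dist(w,P)\le4\ell(P)$. Then
\[
\bW[e^{-h(A)};x\in A,\ A\cap K\ne\emptyset]\le\delta\,\beta(K,P)\dist(x,Q)^{2-d}.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:SL} with $y\in P$, $r=\ell(P)$ and $F=K$. Points of $S(y,r)$ are at distance at least $r$ from $P$, so $\bar u\le\beta(K,P)r^{2-d}$. For $H$ large, Proposition~\ref{prop:kill} gives $G^h(x,w)\le\eps^2|x-y|^{2-d}$ on $S(y,r)$. Choose $\eps$ to be a small multiple of $\delta$.
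\end{proof}

\begin{lemma}\label{lem:cube}
There exists $C_0$ such that $\beta(Q,Q)\le C_0\ell(Q)^s$ for every cube $Q$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$, and let $\dist(x,Q)\ge\ell$. Let $h$ equal $\lambda\ell^{-4}$ within distance $\ell/2$ of $Q$, and $0$ elsewhere, with $\lambda$ large. Assume that $\ell\ge\max(32L,\lambda^{1/4})$.

If $\dist(w,Q)\le\ell/4$, consider the measures $\nu_r=c_0r^{-4}\ind_{B(w,r)}$, for the powers of two $r\in[\lambda^{-1/4}\ell,\ell/16]$. For a small constant $c_0\le1$, they satisfy $\nu_r\le h$, $I(\nu_r)\le\|\nu_r\|$ and $r^{-s}\|\nu_r\|\ge c_0$. Thus $h$ has strength $c_0(\frac14\log_2\lambda-5)$ around $w$, seen from $x$.

Fix $\lambda$ so large that Lemma~\ref{lem:gain} applies, with $\delta=2^{-4d-1}$, to each of the $2^{4d}$ subcubes $P$ of side $\ell/16$. For any field,
\begin{equation}\label{eq:cost}
\bW[1-e^{-h(A)};x\in A]\le\sum_bh(b)G(x,b).
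\end{equation}
Here the right-hand side is at most $C\lambda\ell^s\dist(x,Q)^{2-d}$. We obtain
\[
\beta(Q,Q)\le C\lambda\ell^s+\tfrac12\max_P\beta(P,P).
\]
The bound $\beta(Q,Q)\le C\ell^d$ covers the finitely many smaller values of $\ell$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We argue by induction on $\ell(Q)$. Let $\kappa\le1/20$ be a small constant, fixed below, and call a cube $P$ \emph{dense} if $\theta(P)\ge\kappa$. For a dense cube, Lemma~\ref{lem:cube} gives
\begin{equation}\label{eq:dense}
\beta(K\cap P,P)\le C_0\kappa^{-1}\mu(P).
\end{equation}
If $Q$ is dense, we are done as soon as $C_*\ge C_0/\kappa$. This includes the case $\ell(Q)=1$. Assume from now on that $Q$ is not dense, and fix $x$ with $\dist(x,Q)\ge\ell(Q)$.

\smallskip
\noindent\emph{The field.}
Descend from $Q$ through the cubes meeting $K$, and stop at the first cube $P$ that is dense or satisfies $v(P)\le1/2$. By~\eqref{eq:volt}, one stops at the latest at a singleton. The stopping cubes are disjoint proper subcubes of $Q$ that cover $K$. Since the descent did not stop at its parent, each stopping cube satisfies
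\begin{equation}\label{eq:stop}
v(P)>\tfrac12-\kappa,\qquad\gamma(P)\le4\mu(P),\qquad\theta(P)\le2^s\kappa.
\end{equation}
Let $\bar\mu$ be obtained by spreading the mass $\mu(P)$ uniformly over each stopping cube $P$. We take $h=\bar\mu/\kappa$.

\smallskip
\noindent\emph{Its strength.}
Let $P$ be a stopping cube that is not dense, and let $P=P_0\subset P_1\subset\dots\subset P_n=Q$ be its successive ancestors. Set
\[
\theta_i=\theta(P_i)<\kappa,\qquad\zeta_i=v(P_i)-\tfrac12+\kappa.
\]
Then $\zeta_i=\zeta_{i-1}+\theta_i$ and $\kappa<\zeta_1<2\kappa$, while $\zeta_n=\frac12+\kappa$. Since $v(P)\le1/2$, one has $n\ge1/(2\kappa)\ge10$. Moreover $\kappa\ell(P)^s>\mu(P)\ge1/8$, so that $\ell(P)\ge2L$ if $\kappa$ is small.

For $i\ge1$, let $\bar\mu_i$ be the restriction of $\bar\mu$ to $P_i$. It has mass $\mu(P_i)$. Its energy $E_{P_i}$ comes from the strict ancestors of stopping cubes, and from the subcubes of stopping cubes. The first contribution telescopes by~\eqref{eq:volt}, and the second is a geometric series of ratio $2^{-4}$. Using~\eqref{eq:stop}, and summing over the stopping cubes $P'\subset P_i$, we get
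\[
E_{P_i}(\bar\mu_i)\le\sum_{P'}\mu(P')\big(v(P_i)-v(P')+2\theta(P')\big)\le\mu(P_i)\big(\zeta_i+2^{s+1}\kappa\big).
\]
By~\eqref{eq:IE}, there is a constant $C_1\ge1$, independent of $\kappa$, such that $I(\bar\mu_i)\le C_1\zeta_i\|\bar\mu_i\|$. The measure $\nu^i=\bar\mu_i/(C_1\zeta_i)$ therefore satisfies $I(\nu^i)\le\|\nu^i\|$ and $\nu^i\le h$.

Let $\dist(w,P)\le4\ell(P)$. Then $\nu^i$ is carried by $B(w,r_i)$, where $r_i=4\ell(P_i)$. For $i\le n-6$, one has $8r_i\le\ell(Q)/2\le|x-w|$. For $i\ge2$, one has $\zeta_i\le2\zeta_{i-1}$, and so $\theta_i/\zeta_i\ge\frac12\log(\zeta_i/\zeta_{i-1})$. Since $\zeta_{n-6}\ge1/4$,
\[
\sum_{i=2}^{n-6}r_i^{-s}\|\nu^i\|=\frac{4^{-s}}{C_1}\sum_{i=2}^{n-6}\frac{\theta_i}{\zeta_i}\ge\frac{4^{-s}}{2C_1}\log\frac1{8\kappa}.
\]
We now fix $\kappa$ so small that Lemma~\ref{lem:gain} applies with $\delta=1/8$. This choice depends neither on $K$ and $Q$, nor on $C_*$.

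\smallskip
\noindent\emph{Conclusion.}
By the induction hypothesis and~\eqref{eq:stop}, each stopping cube $P$ that is not dense satisfies
\[
\bW[e^{-h(A)};x\in A,\ A\cap K\cap P\ne\emptyset]\le\tfrac12C_*\,\mu(P)\dist(x,Q)^{2-d}.
\]
We add these bounds, the bounds~\eqref{eq:dense} for the dense stopping cubes, and the cost~\eqref{eq:cost} of the field. The latter is at most $C\kappa^{-1}\gamma(Q)\dist(x,Q)^{2-d}$. This gives
\[
\beta(K,Q)\le\Big(\frac{C_*}2+\frac{C_0+C}\kappa\Big)\gamma(Q),
\]
and the induction closes with $C_*=2(C_0+C)/\kappa$.
\end{proof}

\section{Recurrence and transience for the infinite polymer}\label{sec:rec}
The event that $A$ meets a given finite set depends on finitely many edges. Its probability thus passes to the limit from $\bP_{x,0}$ to $\bP_\infty$.

\subsection{Recurrence}
Suppose that the series in Theorem~\ref{thm:wiener} diverges, and fix $n_0$ and $\delta>0$. Let $h$ be infinite on $F=\bigcup_{n=n_0}^{n_1}K_n$ and zero elsewhere. For $r=2^{n+1}$, take for $\nu_r$ an equilibrium measure of $K_n$. For $n_1$ large and $|x|\ge2^{n_1+4}$, Proposition~\ref{prop:kill} gives $\bP_{x,0}(A\cap F=\emptyset)\le\delta$. Hence $A$ meets $\bigcup_{n\ge n_0}K_n$ almost surely under $\bP_\infty$, for every $n_0$.

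\subsection{Transience}
For large $n$, the set $K_n$ is covered by a bounded number of cubes of side $\ell=2^{n-4}$ at distance at least $8\ell$ from the origin. By~\eqref{eq:gcap} and the Borel--Cantelli lemma, the other half of Theorem~\ref{thm:wiener} follows from the next estimate.

\begin{lemma}
Let $Q$ be a cube of side $\ell\ge2L$ with $\dist(0,Q)\ge8\ell$, and let $K\subset Q$ be nonempty. Then $\bP_{x,0}(A\cap K\ne\emptyset)\le C\ell^{-s}\gamma(Q)$ for all $|x|$ large enough.
\end{lemma}

\begin{proof}
Call a cube $P\subseteq Q$ \emph{full} if $\gamma(P)\ge\ell(P)^s/2$. The singletons of $K$ are full. Let $\cD$ be the set of subcubes of $Q$ that meet $K$ and have no full strict ancestor in $Q$. The full cubes of $\cD$ cover $K$. By~\eqref{eq:gamma}, the values of $\gamma$ on the children of a non-full cube $P$ add up to at most $2\gamma(P)$. Therefore
\begin{equation}\label{eq:D}
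\sum_{P\in\cD}\ell(P)^2\gamma(P)\le\sum_{j\ge0}4^{-j}\ell^2\,2^j\gamma(Q)=2\ell^2\gamma(Q).
\end{equation}

For each full $P\in\cD$, choose $y_P\in P$ and set $r_P=\max(\ell(P),2L)$. Let $U$ be the union of the balls $B(y_P,2r_P)$. We apply~\eqref{eq:SL} with $h=0$, $\eps=1$ and $F=\{0\}$. The $\bP_{x,0}$-probability that some path of $A$ from $x$ to $0$ visits $B(y_P,2r_P)$ is then at most
\[
Cr_P^{d-2}\ell^{2-d}\le C\ell^{2-d}\ell(P)^2\gamma(P).
\]
By~\eqref{eq:D}, the sum of these probabilities is at most $C\ell^{-s}\gamma(Q)$.

If no such path visits $U$ and $A$ meets $K$, then $K$ is attached to a path from $x$ to $0$ at some vertex $p\notin U$. By Lemma~\ref{lem:bk}, it remains to bound
\[
\frac1{G(x,0)}\sum_{p\notin U}G(x,p)G(p,0)u_K(p).
\]

If $\dist(p,Q)\ge\ell$, Proposition~\ref{prop:upper} gives $u_K(p)\le C\gamma(Q)G(p,a)$ for any fixed $a\in Q$. By~\eqref{eq:three}, these $p$ contribute at most $C\gamma(Q)(k(a)+k(a-x))\le C\ell^{-s}\gamma(Q)$.

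If $\dist(p,Q)<\ell$ and $p\notin U$, then $G(x,p)G(p,0)\le C\ell^{2-d}G(x,0)$. Each full $P\in\cD$ satisfies $\dist(p,P)\ge\ell(P)$. Cover $K$ by the maximal subcubes of $Q$ that meet $K$ and satisfy this inequality. They belong to $\cD$, and by maximality they are within distance $4\ell(P)$ of $p$. Proposition~\ref{prop:upper} thus gives
\[
u_K(p)\le C\sum_{P\in\cD}\gamma(P)\ell(P)^{2-d}\ind_{\{\dist(p,P)\le4\ell(P)\}}.
\]
By~\eqref{eq:D}, the sum over $p$ is at most $C\ell^2\gamma(Q)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A set of diameter at most $r\ge1$ has capacity at most $r^s$. The uniform measure shows that a cube of side $r$ has capacity at least $cr^s$. Part $(i)$ now follows from Theorem~\ref{thm:main} with $K=\Z^d\setminus B(0,r)$.

For $(ii)$, take $K=\{0\}^m\times\Z^{d-m}$. If $m\ge5$, then $\Cp(K_n)\le\#K_n\le C2^{n(s-1)}$. If $m\le4$, the uniform measure on the part of $K_n$ lying in an $s$-dimensional coordinate subspace gives $\Cp(K_n)\ge c2^{ns}/(n+1)$. We conclude with Theorem~\ref{thm:wiener}.
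\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:four}}\label{app}
We use a finite-size criterion of Simon--Lieb type, as in~\cite{DCT,HMS}, and a notion of regular exit point in the spirit of~\cite{KN}. By monotonicity we may assume that $\eta$ is small, and in particular that $z=z_ce^{-\eta}\ge z_c/2$. Let $\ell=\lfloor c\eta^{-1/4}\rfloor\ge1$, with $c$ small. By~\eqref{eq:ass} and~\eqref{eq:diff},
\begin{equation}\label{eq:ell}
c_2\ell^2\le\sum_{|b|\le\ell}G_z(0,b)\le\chi(z)\le C\ell^2.
\end{equation}
Define
\[
\varphi(r)=\sum_{w:\,r-L<|w|\le r}\bW_z\big(A\text{ contains a path from $0$ to $w$ inside }B(0,r)\big).
\]
We will show that, uniformly in $\eta$,
\begin{equation}\label{eq:phi}
\sum_{i\ge1}\varphi(i\ell)\le C.
\end{equation}
This is enough. Indeed, \eqref{eq:phi} provides $r\le C\ell$ with $\varphi(r)\le1/2$. Let $T(u)=\sum_{|b|>u}G_z(0,b)$. Cutting a path just before it first leaves $B(0,r)$, Lemma~\ref{lem:bk} gives $T(u+r)\le\varphi(r)T(u)$ for $u\ge0$. Thus $T(nr)\le2^{-n}\chi(z)$, and $\sum_b|b|^4G_z(0,b)\le C\ell^4\chi(z)\le C\eta^{-3/2}$.

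\smallskip
\noindent\emph{Reduction to tame paths.}
Let $M=1+2\log(2/z_c)$, and let $D\ge1$ be a large constant. Call a path \emph{tame} if, for every integer $\rho\ge1$, it has at most $D\rho^3$ vertices within distance $\rho$ of its endpoint. Call it a \emph{clump} if this fails for some $\rho$ such that its starting point is also within distance $\rho$ of its endpoint. A path that is not tame ends with a clump. Iterating, any path is a tame path followed by finitely many clumps.

Let $J(v)$ be the $\bW$-measure of the polymers containing a clump from $0$ to $v$. A clump from $0$ at scale $\rho$ has more than $D\rho^3$ vertices in $B(0,2\rho)$. For $1\le m\le D\rho^3$, one can cut it at $m$ of them in at least $(D\rho^3/m)^m$ ways. By Lemma~\ref{lem:bk}, the scale $\rho$ therefore contributes to $\sum_vJ(v)$ at most
\[
(C_2\rho^2)^{m+1}\Big(\frac m{D\rho^3}\Big)^m,
\]
for some constant $C_2\ge1$. With $m=\lfloor D\rho/(eC_2)\rfloor$, this is at most $C_2\rho^2e^{-m}$. We can thus fix $D$ so that $\sum_vJ(v)e^{M|v|}\le1/2$.

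For $0\le j\le r$, let $g_j(r)$ be the sum, over $|w|=r-j$, of the $\bW_z$-measure of the polymers containing a tame path from $0$ to $w$ inside $B(0,r)$. Summing over the number of clumps, Lemma~\ref{lem:bk} gives
\begin{equation}\label{eq:tame}
\varphi(r)\le2\sum_{j=0}^re^{M(L-j)}g_j(r).
\end{equation}

\smallskip
\noindent\emph{Grafting on a tame path.}
Fix $r$ and $j$, and let $t=2j+t_0$, where $t_0$ is a large constant. For $|w|=r-j$, choose a unit coordinate vector $e$ with $w\cdot e=|w|$, and set $w'=w+te$. This point is at distance at least $t/2$ from $B(0,r)$.

Order the tame paths from $0$ to $w$ inside $B(0,r)$, and condition $\bW_z$ on $\sigma(A)=\sigma$. Consider the pairs $(R,b)$ with $w',b\in R$ and $|b-w'|\le\ell$. By~\eqref{eq:ell}, their total weight is at least $c_2\ell^2$. We discard those for which $(A,w,e,R)$ is not a graft, and those for which $R$ meets $\{w+ie:0\le i\le j\}$. By Lemma~\ref{lem:rib}, the conditional probability that $a\in A$ is at most $\sum_{v\in\sigma}G(v,a)$. So by~\eqref{eq:sum}, \eqref{eq:psi} and~\eqref{eq:ell}, the mean discarded weight is at most
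\[
C\ell^2\Big(\sum_{v\in\sigma}\big(\br\cdot^{6-d}*\psi\big)(v-w')+(j+1)t^{-s}\Big)\le C\ell^2\Big(\sum_{v\in\sigma}|v-w'|^{6-d}+t^{-1}\Big).
\]
For $v\in\sigma$, one has $|v-w'|\ge t/2$, and hence $|v-w|\le3|v-w'|$. As $\sigma$ is tame and $d\ge10$, the last sum is at most $CDt^{9-d}\le CD/t$. We fix $t_0$ so that the mean discarded weight is at most $c_2\ell^2/2$.

Given $b$ and a result $A^*$, the remaining grafts satisfy the assumptions of Lemma~\ref{lem:graft} with $x=0$ and $g=b$. Indeed, each root is joined to $0$ in $A^*$ inside $B(0,r)$. It cannot belong to the branch $R$ of another graft, because that branch is only reached through its vertex $q$, which lies outside $B(0,r)$. Consequently,
\[
\tfrac12c_2\ell^2g_j(r)\le4d\,t^{d+3}z^{-t}\sum_{b:\,||b|-r|\le\ell+t}G_z(0,b).
\]
We sum over the multiples $r\ge j$ of $\ell$. Each $b$ is counted at most $Ct$ times, so~\eqref{eq:ell} gives
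\[
\sum_rg_j(r)\le Ct^{d+4}(2/z_c)^t.
\]
Since $t=2j+t_0$, the choice of $M$ and~\eqref{eq:tame} yield~\eqref{eq:phi}.\qed

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.}, 108:489--526, 1987.

\bibitem{ASS1} A.~Asselah, B.~Schapira, and P.~Sousi. Local times and capacity for transient branching random walks. arXiv preprint, 2023.

\bibitem{ASS2} A.~Asselah, B.~Schapira, and P.~Sousi. Capacity in high dimensional percolation. arXiv preprint, 2025.

\bibitem{BC} I.~Benjamini and N.~Curien. Recurrence of the $\Z^d$-valued infinite snake via unimodularity. \emph{Electron. Commun. Probab.}, 17:1--10, 2012.

\bibitem{Crit} \emph{Capacity criteria for hitting probabilities with applications to Brownian loop soups and SLE}. arXiv:2612.44545.

\bibitem{GFF} \emph{Capacity for critical level-set percolation of the metric-graph Gaussian free field}. arXiv:2612.23975.

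\bibitem{DS} E.~Derbez and G.~Slade. The scaling limit of lattice trees in high dimensions. \emph{Comm. Math. Phys.}, 193:69--104, 1998.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.}, 343:725--745, 2016.

\bibitem{EGPS} D.~van Engelenburg, C.~Garban, R.~Panis, and F.~Severo. One-arm exponents of high-dimensional percolation revisited. arXiv preprint, 2025.

\bibitem{FH} R.~Fitzner and R.~van der Hofstad. NoBLE for lattice trees and lattice animals. arXiv:1905.02785.

\bibitem{GRR} A.~M. Garsia, E.~Rodemich, and H.~Rumsey. A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.}, 20:565--578, 1970.

\bibitem{Hara} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.}, 36:530--593, 2008.

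\bibitem{HHS} T.~Hara, R.~van der Hofstad, and G.~Slade. Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models. \emph{Ann. Probab.}, 31:349--408, 2003.

\bibitem{HS} T.~Hara and G.~Slade. On the upper critical dimension of lattice trees and lattice animals. \emph{J. Statist. Phys.}, 59:1469--1510, 1990.

\bibitem{Hol} M.~Holmes. Convergence of lattice trees to super-Brownian motion above the critical dimension. \emph{Electron. J. Probab.}, 13:671--755, 2008.

\bibitem{HP} M.~Holmes and E.~Perkins. On the range of lattice models in high dimensions. \emph{Probab. Theory Related Fields}, 176:941--1009, 2020.

\bibitem{HMS} T.~Hutchcroft, E.~Michta, and G.~Slade. High-dimensional near-critical percolation and the torus plateau. \emph{Ann. Probab.}, 51:580--625, 2023.

\bibitem{KN} G.~Kozma and A.~Nachmias. Arm exponents in high dimensional percolation. \emph{J. Amer. Math. Soc.}, 24:375--409, 2011.

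\bibitem{LS} Y.~Liu and G.~Slade. Near-critical and finite-size scaling for high-dimensional lattice trees and animals. arXiv:2412.05491.

\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}, 20:2043--2088, 1992.

\bibitem{PP} R.~Pemantle and Y.~Peres. Galton--Watson trees with the same mean have the same polar sets. \emph{Ann. Probab.}, 23:1102--1124, 1995.

\bibitem{Sch} B.~Schapira. High-dimensional critical percolation and critical branching random walks are intersection equivalent. arXiv:2610.37133.

\bibitem{Zhu1} Q.~Zhu. On the critical branching random walk I: branching capacity and visiting probability. arXiv preprint, 2016.

\bibitem{Zhu2} Q.~Zhu. On the critical branching random walk II: branching capacity and branching recurrence. arXiv preprint, 2016.

\end{thebibliography}

\end{document}
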